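# An Optimal Squeezing Law for Neutrino Oscillations in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

For two flavors, quantum field theory depresses the neutrino oscillation amplitude by a momentum dependent factor between 1/2 and 1. We find the optimal form of this squeezing for any number of flavors, with CP violation. It is a two-sided inequality between the exact probability and the Pontecorvo one, and for generic momentum it describes completely the values that the two can take together. With three or more flavors no positive squeezing factor survives. Nevertheless the two probabilities never differ by more than the squared Bogoliubov coefficient of the lightest and the heaviest mass. This bound is independent of time, mixing matrix and number of flavors, and it cannot be lowered. A companion bound covers general Dirac and Majorana mass matrices in a uniform, time dependent medium.

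P.A.C.S. 11.10.-z, 14.60.Pq

&nbsp;

The quantization of mixed fermion fields was studied in ref. 1, where flavor and mass ladder operators were shown to be connected by a Bogoliubov transformation. Alfinito, Blasone, Iorio and Vitiello [2] worked out the consequence for two neutrino flavors. They found that the oscillating term of the Pontecorvo formula is multiplied by a squeezing factor $|U_k|^2=1-|V_k|^2$, which lies between 1/2 and 1 and tends to 1 at large momentum.

The formula has since been refined. Blasone, Henning and Vitiello [3] expressed it through the flavor charges and found an additional high frequency term. Exact expressions are now known for three flavors with CP violation [4] and for any number of flavors [5,6]. Fujii, Habe and Yabuki [6] observed that, for complex mixing, the result depends in general on an arbitrary mass used to expand the flavor field. Chiral oscillations and Majorana masses have also been included [7]. Ref. 8 reviews the subject.

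Beyond two flavors, these expressions contain many oscillating terms of either sign, each with its own Bogoliubov weights. The cited works compare them with the Pontecorvo formula through limits, expansions and numerical examples. To our knowledge, it has not been determined what replaces the squeezing factor, or how large the total correction can be. In this paper we answer both questions with optimal constants.

We begin by recalling the exact formula. Consider $N\ge2$ Dirac fields

$$\nu_\sigma=\sum_j Z_{\sigma j}\,\nu_j ,\qquad 0\le m_1\le\dots\le m_N , \tag{1}$$

with $Z$ unitary and mass matrix $M=Z\,\mathrm{diag}(m_j)Z^\dagger$. We fix a helicity and a momentum of modulus $k>0$. Following ref. 6, we associate with a mass $m$ the angle $\chi(m)=\arctan(m/k)$, and we write $\chi_j=\chi(m_j)$ and $\omega_j=\sqrt{k^2+m_j^2}$.

The $2N$ components of the flavor fields in this mode form a column $\Psi(t)$ with canonical anticommutators. In the chiral basis, with Pauli matrices $\tau_i$, it obeys $i\dot\Psi=H\Psi$, where

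$$H=k\,\tau_3\otimes1+\tau_1\otimes M\;\cong\;\bigoplus_j\omega_j\,n(\chi_j),\qquad n(\chi)=\tau_3\cos\chi+\tau_1\sin\chi . \tag{2}$$

The positive energy spinor of mass $m$ is $(\cos\frac\chi2,\sin\frac\chi2)$. The moduli of the Bogoliubov coefficients are

$$U(m,m')=\cos\frac{\chi(m)-\chi(m')}2,\qquad V(m,m')=\Big|\sin\frac{\chi(m)-\chi(m')}2\Big| . \tag{3}$$

We abbreviate $U=U(m_1,m_N)$ and $V=V(m_1,m_N)$. For two flavors these are $|U_k|$ and $|V_k|$.

Let $e_\sigma$ be the unit vector of the initial flavor. The field $\nu_\sigma$ is expanded in spinors of a reference mass $\mu$, and we allow any $\mu\in[m_1,m_N]$. This includes the choice $\mu=m_j$ of refs. 1–4 and the choice $\mu=M_{\sigma\sigma}$. Let $u$ be the positive energy spinor of mass $\mu$, and put $\chi_0=\chi(\mu)$. The neutrino is created by $\alpha^\dagger=\Psi^\dagger(0)(u\otimes e_\sigma)$, and $\alpha$ annihilates the flavor vacuum.

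Let $S$ be a set of flavors and $E$ the projector on it. Up to a constant, the charge of these flavors in our mode is

$$Q_S(t)=\Psi^\dagger(0)K\Psi(0),\qquad K=e^{iHt}(1\otimes E)e^{-iHt}.$$

The oscillation formula is the expectation of $Q_S(t)$ in the neutrino state, minus its value in the flavor vacuum [4]. Since $[Q_S(t),\alpha^\dagger]=\Psi^\dagger(0)K(u\otimes e_\sigma)$, it equals

$$P=\langle\alpha\,Q_S(t)\,\alpha^\dagger\rangle-\langle Q_S(t)\rangle=\big\|(1\otimes E)\,e^{-iHt}(u\otimes e_\sigma)\big\|^2 . \tag{4}$$

For a single final flavor this is eq. (62) of ref. 4. Its Pontecorvo counterpart is

$$P^0=\|E\,Y e_\sigma\|^2,\qquad Y=Z\,\mathrm{diag}(e^{-i\omega_jt})Z^\dagger . \tag{5}$$

Passing to the complement of $S$ replaces $(P^0,P)$ by $(1-P^0,1-P)$. Antineutrinos are obtained by conjugating $Z$.

For two flavors with mixing angle $\theta$, eq. (4) gives [3]

$$P_{e\to\mu}=\sin^22\theta\left[U^2\sin^2\frac{(\omega_2-\omega_1)t}2+V^2\sin^2\frac{(\omega_2+\omega_1)t}2\right]. \tag{6}$$

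The squeezing of ref. 2 is thus expressed by

$$U^2P^0\le P\le U^2P^0+V^2\qquad(N=2). \tag{7}$$

We now state the general law. Put $\bar\chi=(\chi_1+\chi_N)/2$. Among $\mu,m_1,\dots,m_N$, let $m_*$ be a mass whose angle $\chi_*$ is closest to $\bar\chi$. Define

$$A=U(m_1,m_*)\,U(m_*,m_N),\qquad B=V(m_1,m_*)\,V(m_*,m_N), \tag{8}$$

and $f(p)=\big[\max(0,A\sqrt p-B)\big]^2$.

*For every number of flavors, mixing matrix, time and set $S$,*

$$f(P^0)\;\le\;P\;\le\;1-f(1-P^0). \tag{9}$$

*Suppose also that the masses are distinct and that $\mu$ is one of them. Then, for all $k$ outside a countable set, the region (9) of the unit square is exactly the closure of the set of pairs $(P^0,P)$ obtained by varying $Z$, $t$ and $S$.*

For $N=2$ and $\mu\in\{m_1,m_2\}$ one has $A=U$ and $B=0$, so that (9) reduces to (7).

Let us prove the inequality. The product formulas for sines and cosines give

$$A+B=\cos(\chi_*-\bar\chi),\qquad A-B=U=\cos(\chi_N-\bar\chi). \tag{10}$$

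By the choice of $m_*$, all the numbers $r_j=\cos(\chi_j-\bar\chi)$, $j=0,1,\dots,N$, therefore lie in $[A-B,A+B]$.

Put $\varphi_j=\omega_jt$. The spinor of the $j$-th mass component evolves with

$$q_j=\cos\varphi_j-i\,n(\chi_j)\sin\varphi_j .$$

The main step is to project all these spinors on the single unit vector $w=n(\bar\chi)u$. We have

$$n(\chi)n(\chi')=\cos(\chi-\chi')+i\tau_2\sin(\chi'-\chi).$$

Moreover $n(\chi_0)u=u$, and $u^\dagger\tau_2u=0$ because $u$ is real. Hence $w^\dagger u=r_0$ and $w^\dagger n(\chi_j)u=r_j$. It follows that

$$\big|w^\dagger q_ju-Ae^{-i\varphi_j}\big|^2=(r_0-A)^2\cos^2\varphi_j+(r_j-A)^2\sin^2\varphi_j\le B^2 . \tag{11}$$

Thus each projected amplitude equals $A$ times the Pontecorvo phase, up to an error at most $B$.

We may assume $P^0>0$. Let $\eta=EYe_\sigma/\sqrt{P^0}$, a unit vector with $E\eta=\eta$. Denote by $\eta_j$ and $\xi_j$ the components of $\eta$ and $e_\sigma$ in the mass basis, so that $\sum_j\eta_j^*\xi_je^{-i\varphi_j}=\sqrt{P^0}$. Projecting the vector in (4) on $w\otimes\eta$ and using (11), we get

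$$\sqrt P\;\ge\;\Big|\sum_j\eta_j^*\xi_j\,w^\dagger q_ju\Big|\;\ge\;A\sqrt{P^0}-B\sum_j|\eta_j\xi_j| . \tag{12}$$

The last sum is at most 1 by the Schwarz inequality. This proves the left side of (9). The right side is the same statement for the complement of $S$. For a single final flavor $\rho$, the sum in (12) equals $\sum_j|Z_{\rho j}Z_{\sigma j}|$, which sharpens the bound when the mixing matrix is known.

We next show that the whole region is filled. Consider the survival probability, $S=\{\sigma\}$, and put

$$p_j=|Z_{\sigma j}|^2,\qquad x_j=p_j\sin\varphi_j,\qquad y_j=p_j\cos\varphi_j .$$

The Hermitian matrix $\sum_jx_jn(\chi_j)$ has square $|\sum_jx_je^{i\chi_j}|^2$ times the identity. Eqs. (4) and (5) therefore become

$$P=\Big(\sum_jy_j\Big)^2+\Big|\sum_jx_je^{i\chi_j}\Big|^2,\qquad P^0=\Big(\sum_jy_j\Big)^2+\Big(\sum_jx_j\Big)^2 . \tag{13}$$

The $p_j$ may be any probability vector, even with $Z$ real. By Kronecker's theorem, the phases $\varphi_j$ are dense in the $N$-torus when the $\omega_j$ are linearly independent over the rationals.

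This independence fails only for countably many $k$. Indeed, a nontrivial integer combination of the $\omega_j$ is analytic in $k^2>0$. It cannot vanish identically, since the smallest mass occurring in it gives a branch point at which the other terms are regular. Its zeros are therefore isolated.

We may thus treat the phases as free. Every real vector $x$ with $\sum_j|x_j|\le1$ can then be realized with $\sum_jy_j=0$. To see this, take $y=(b,0,\dots,0,-b)$ and increase $b$ from zero until $\sum_j(x_j^2+y_j^2)^{1/2}=1$.

Fix $s\in[0,1]$. On the convex set where $\sum_jx_j=s$ and $\sum_j|x_j|\le1$, we now have $P^0=s^2$, and $P$ is continuous. The point $x=(s,0,\dots,0)$ gives $P=s^2$. It remains to find a point with $P=f(s^2)$.

For $N=2$ this point is $x=(s/2,s/2)$. For $N\ge3$, the mass $m_*$ lies strictly between $m_1$ and $m_N$. If $s\ge B/A$, we take as the only nonzero components

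$$x_*=-\frac{1-s}2,\qquad x_1=\frac{1+s}4-\delta,\qquad x_N=\frac{1+s}4+\delta,\qquad \delta=\frac{(1-s)\sin(\chi_*-\bar\chi)}{4V}. \tag{14}$$

Since $|\delta|\le(1-s)/4$, we have $\sum_j|x_j|=1$. By (10),

$$\sum_jx_je^{i(\chi_j-\bar\chi)}=\frac{1+s}2(A-B)-\frac{1-s}2(A+B)=As-B ,$$

as required. If $s<B/A$, we multiply the vector (14), taken at $s=B/A$, by $sA/B$. This gives $P=0$.

Survival probabilities therefore fill the region $f(P^0)\le P\le P^0$. The complementary set of flavors fills $P^0\le P\le1-f(1-P^0)$. This completes the proof.

A first consequence is that the squeezing factor does not extend beyond two flavors. With three or more distinct masses $B$ is positive, and $P$ can be made arbitrarily small while $P^0$ stays near $(B/A)^2$. No inequality $P\ge cP^0$ with $c>0$ can then hold.

An exact example is, in arbitrary units,

$$k=15,\qquad (m_1,m_2,m_3)=(0,20,36),\qquad (p_1,p_2,p_3)=\tfrac1{32}(4,15,13),\qquad t=\tfrac\pi2 .$$

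The energies are $15,25,39$, and the $e^{i\chi_j}$ are $1$, $(3+4i)/5$, $(5+12i)/13$. Eq. (13) gives $P=0$ and $P^0=1/256$. The initial flavor disappears completely, although the Pontecorvo formula says that it does not.

The second consequence is a bound on the total correction. We use the following elementary fact, for $c,p,p'\in[0,1]$:

$$\sqrt p\ge\sqrt{p'}-(1-c)\quad\Longrightarrow\quad p'-p\le1-c^2 . \tag{15}$$

This is immediate if $\sqrt p\ge c$. Otherwise, $p'-p\le2(1-c)\sqrt p+(1-c)^2\le1-c^2$.

Since $A\le1$ and $A-B=U$, eq. (9) gives

$$\sqrt P\ge U-A(1-\sqrt{P^0})\ge\sqrt{P^0}-(1-U).$$

Hence $P^0-P\le V^2$ for every set $S$. We choose for $S$ the flavors $\rho$ with $P^0_{\sigma\to\rho}>P_{\sigma\to\rho}$ and obtain the following result.

*For every number of flavors, mixing matrix and time,*

$$\frac12\sum_\rho\big|P_{\sigma\to\rho}-P^0_{\sigma\to\rho}\big|\;\le\;V^2=\frac12\left(1-\frac{k^2+m_1m_N}{\omega_1\omega_N}\right)<\frac12 . \tag{16}$$

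In particular $|P-P^0|\le V^2$ in each channel. The bound is optimal, because the point $(P^0,P)=(1,U^2)$ belongs to the region (9).

Intermediate masses and CP violating phases thus change the shape of the allowed region, but they cannot increase the largest deviation. The dependence on $\mu$ noted in ref. 6 is at most $2V^2$ for $\mu\in[m_1,m_N]$. Since $f$ is convex, (9) survives any average over time. For a wave packet, $P$ and $P^0$ are averages over momentum, and (16) holds with $V^2$ averaged in the same way.

To discuss the size of the effect, we note that

$$\tan(\chi_N-\chi_1)=\frac{k\,(m_N-m_1)}{k^2+m_1m_N},\qquad V^2\le\frac{(m_N-m_1)^2}{4k^2}\le\frac{m_N^2-m_1^2}{4k^2}. \tag{17}$$

The second relation follows from $V\le(\chi_N-\chi_1)/2\le\frac12\tan(\chi_N-\chi_1)$.

For generic $k$, the Pontecorvo formula is therefore accurate for all mixing matrices and all times if and only if $k(m_N-m_1)\ll k^2+m_1m_N$. The often quoted condition $k\gg\sqrt{m_1m_N}$ is not sufficient for hierarchical masses. For $m_1=0$ it is empty, while $V^2$ is close to 1/2 for all $k\ll m_N$.

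Tab. 1 gives the constants of the squeezing law for a spectrum compatible with the measured splittings [9].

**Table 1.** Eqs. (8) and (16) for $(m_1,m_2,m_3)=(0,\,8.7,\,50)$ meV, with $\mu$ one of these masses.

| $k$ (meV) | $A$ | $B$ | $V^2$ |
|---|---|---|---|
| 0.5 | 0.727 | 0.016 | 0.495 |
| 8.7 | 0.881 | 0.115 | 0.414 |
| 50 | 0.950 | 0.026 | 0.146 |
| 500 | 0.999 | 0.0004 | 0.0025 |

So far we have used a Hermitian mass matrix in vacuum. A bound of the same kind holds without these restrictions. For negative helicity, in a spatially uniform medium, the mode Hamiltonian is

$$H(t)=\begin{pmatrix}k+W(t)&M\\ M^\dagger&-k-W'(t)\end{pmatrix}. \tag{18}$$

Here $M$ is any complex matrix, with largest singular value $m$, and $W(t)$ is a Hermitian, continuously differentiable matter potential. For Dirac fields $W'=0$. For Majorana fields $M=M^T$ and $W'=W^T$, and the lower block refers to the conjugate operators at opposite momentum. We assume $\|W(t)\|\le k-d$ for some $d>0$.

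We take a left-handed initial state, $\psi(0)=(e_\sigma,0)$, and write $\psi=(\psi_+,\psi_-)$ for the solution of $i\dot\psi=H\psi$. The derivation of (4) gives $P=\|E\psi_+\|^2$ if only left-handed flavors are counted, in either the Dirac or the Majorana case. For the full Dirac charge it gives $P=\|E\psi_+\|^2+\|E\psi_-\|^2$. In both cases

$$\|E\psi_+\|^2\le P\le1-\|(1-E)\psi_+\|^2 . \tag{19}$$

We use the $\tan2\Theta$ theorem of Davis and Kahan [10]. Let a Hermitian matrix have $N\times N$ diagonal blocks $\ge d$ and $\le-d$, and off-diagonal blocks of norm at most $m$. Then it has no eigenvalue in $(-d,d)$, and its positive spectral projector $\Pi$ has rank $N$. The largest angle $\Theta$ between the ranges of $\Pi$ and of the upper block projector $\Pi_0$ satisfies

$$\Theta<\pi/4,\qquad\tan2\Theta\le m/d,\qquad\|\Pi-\Pi_0\|=\sin\Theta .$$

The direct rotation of ref. 10 is a unitary matrix $G=e^\Gamma$, smooth in $\Pi$, with $\Pi=G\Pi_0G^\dagger$. Its generator $\Gamma$ is anti-Hermitian and block off-diagonal, and $\|\Gamma\|=\Theta$.

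Let $H_{\rm eff}$ be the upper block of $G^\dagger HG-iG^\dagger\dot G$, and let $P^{\rm eff}$ be given by (5) with $Y$ generated by $H_{\rm eff}$. In vacuum, the singular value decomposition of $M$ splits (18) into the blocks (2). Then $H_{\rm eff}=(k^2+MM^\dagger)^{1/2}$ and $P^{\rm eff}=P^0$. In matter, $H_{\rm eff}$ is the usual block diagonalized Hamiltonian, whose expansion begins with the Wolfenstein form $k+W+MM^\dagger/2k$ [11].

*Let $L=\Theta(0)+\int_0^t\|\dot\Pi\|\,dt'+\Theta(t)$. If $L\le\pi/2$, then*

$$|P-P^{\rm eff}|\le\sin^2L . \tag{20}$$

To prove this, we regard the evolution as three consecutive steps: the rotation $e^{-\Gamma(0)}$, the evolution generated by $G^\dagger HG-iG^\dagger\dot G$, and the rotation $e^{\Gamma(t)}$. In the middle step the off-diagonal part of the generator has norm $\|\dot\Pi\|$, because $\dot\Pi=G[G^\dagger\dot G,\Pi_0]G^\dagger$. The integrated norm $\ell$ of the off-diagonal generator therefore runs from $0$ to $L$ over the three steps.

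In the interaction picture of the diagonal blocks we have

$$\Big\|\frac{d\psi_-}{d\ell}\Big\|\le\sqrt{1-\|\psi_-\|^2},\qquad\Big\|\frac{d\psi_+}{d\ell}\Big\|\le\|\psi_-\| .$$

The first inequality gives $\|\psi_-\|\le\sin\ell$. Integrating the second and returning to the original picture, we find

$$\|\psi_+(t)-Ye_\sigma\|\le1-\cos L .$$

We now apply (15) with $c=\cos L$ to the projectors $E$ and $1-E$. Together with (19), this gives (20).

The inequality $\|\psi_-\|\le\sin\ell$ is a standard quantum speed limit [12], and related bounds on effective propagators and leakage are given in refs. 13. What we add here is the step (15), which turns the propagator estimate into a bound on probabilities with the best constant.

It remains to estimate $L$. Differentiating $[H,\Pi]=0$ shows that $X=\Pi\dot\Pi(1-\Pi)$ satisfies $HX-XH=\Pi\dot H(1-\Pi)$. Because of the gap,

$$X=\int_0^\infty e^{-\lambda H}\,\Pi\dot H(1-\Pi)\,e^{\lambda H}d\lambda .$$

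Since $\dot H$ commutes with $\Pi_0$, we obtain

$$\|\dot\Pi\|=\|X\|\le\frac{\|[\dot H,\Pi-\Pi_0]\|}{2d}\le\frac{\Theta\,\|\dot W\|}{d}.$$

Using $2\Theta\le m/d$, we conclude that

$$|P-P^{\rm eff}|\le\frac{m^2}{d^2}\left(1+\frac1{2d}\int_0^t\|\dot W\|\,dt'\right)^2 . \tag{21}$$

This holds for all $L$, since its right side exceeds 1 when $L>\pi/2$.

In a constant medium, (20) gives the bound $m^2/(m^2+d^2)$ for all times. It is attained in vacuum for $M=m\cdot1$, where $d=k$ and the left-handed survival probability is $1-(m/\omega)^2\sin^2\omega t$, with $\omega^2=k^2+m^2$. We stress that (20) and (21) refer to the full $H_{\rm eff}$. Truncating its expansion adds a phase error that grows with time.

Tab. 2 evaluates the vacuum bounds for three light neutrinos. The first bound depends only on the measured splitting and not on the absolute mass scale.

**Table 2.** Upper bounds on $|P-P^0|$, with $m_3^2-m_1^2=2.5\cdot10^{-3}$ eV$^2$ [9] and $m\le0.5$ eV [14].

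| $k$ | Hermitian $M$, eqs. (16), (17) | any $M$, eq. (21) |
|---|---|---|
| 18.6 keV | $1.8\cdot10^{-12}$ | $7.2\cdot10^{-10}$ |
| 233 keV | $1.2\cdot10^{-14}$ | $4.6\cdot10^{-12}$ |
| 1.8 MeV | $1.9\cdot10^{-16}$ | $7.7\cdot10^{-14}$ |
| 1 GeV | $6.3\cdot10^{-22}$ | $2.5\cdot10^{-19}$ |

Ref. 2 suggested a test at momenta of a few hundred keV, for spectra with a keV mass. With the three light masses now established, Tab. 2 shows that no choice of mixing, CP phase or propagation time gives an appreciable effect there. Such an effect requires either a heavier state or momenta as low as those of Tab. 1.

Finally, the physical status of the flavor Fock space has been disputed [15]. Our results do not decide that question. They concern the formula (4) for oscillations in time at fixed momentum, and they do not model production or detection. The proofs use only the Dirac equation for the mode, so they apply in any approach that leads to (4).

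In conclusion, the two-flavor squeezing factor is a special case of the law $\sqrt P\ge A\sqrt{P^0}-B$, which holds for any number of flavors and is optimal for generic momentum. An intermediate mass makes $B$ positive and allows a complete suppression of the probability. The total correction to the Pontecorvo formula nevertheless remains bounded by the single coefficient $V^2(m_1,m_N)$.

&nbsp;
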